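\documentclass[10pt, a4paper, reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newcommand\CC{\mathbb{C}}
\newcommand\PP{\mathbb{P}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\OO{\mathcal{O}}
\newcommand\I{\mathcal{I}}
\newcommand\R{\mathcal{R}}
\newcommand\N{\mathfrak{N}}
\newcommand\aaa{\mathfrak{a}}
\newcommand\bbb{\mathfrak{b}}
\newcommand\ccc{\mathfrak{c}}
\newcommand\ddd{\mathfrak{d}}
\newcommand\p{\mathfrak{p}}
\newcommand\ua{\underline{\mathfrak{a}}}
\newcommand\ud{\underline{\mathfrak{d}}}
\newcommand\Athree{\mathbf{A}_3}
\newcommand\dd{\,\mathrm{d}}
\newcommand{\abs}[1]{\|#1\|}
\DeclareMathOperator\vol{vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\setcounter{tocdepth}{1}

\title[Counting imaginary quadratic points via denominators]
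{Counting imaginary quadratic points on a quartic del Pezzo surface
  via denominators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Manin's conjecture for the split quartic del Pezzo surface with an
  $\Athree$-singularity and five lines was established over imaginary
  quadratic fields by Derenthal and Frei. We give a short,
  self-contained proof whose only counting tool is an elementary
  estimate for lattice points in the plane. It also removes a factor
  $\log\log B$ from the error term.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Consider an anticanonically embedded del Pezzo surface $S$ over a
number field $K$, with at worst rational double points and with a dense
set of rational points. Write $H$ for the Weil height and $U$ for the
complement of the lines on $S$. According to Manin's conjecture
\cite{FMT89}, as refined in \cite{Pey95, BT98b}, the number
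\begin{equation*}
  N_{U,H}(B) := |\{\mathbf{x} \in U(K) : H(\mathbf{x}) \le B\}|
\end{equation*}
should be asymptotic to $c_{S,H}B(\log B)^{r-1}$. Here $r$ is the
Picard rank of the minimal desingularization and $c_{S,H}$ is an
explicit constant.

This article is about the surface $S \subset \PP^4_K$ with equations
\begin{equation}\label{eq:S}
  x_0x_1 - x_2x_3 = x_0x_3 + x_1x_3 + x_2x_4 = 0.
\end{equation}
It has one singularity, of type $\Athree$, and five lines, and $r = 6$.

\subsection{Background}
Harmonic analysis settles the conjecture over all number fields for
toric varieties \cite{BT98a} and for equivariant compactifications of
vector groups \cite{CLT02}. Most other results on del Pezzo surfaces
use universal torsors, following Salberger \cite{Sal98}. Derenthal and
Frei \cite{DF14a} carried the torsor framework of \cite{Der09} over
from $\QQ$ to imaginary quadratic fields. They applied it to
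\eqref{eq:S}, and in \cite{DF14b} to four more quartic surfaces.

Frei and Pieropan \cite{FP16} then treated a different quartic surface
over all number fields, using twisted torsors and o-minimal structures.
The counting step of this method has since been streamlined by
truncating the torsor variables, for smooth quintic surfaces in
\cite{BD24, BD25} and for integral points in \cite{BDOW26}. For the
surface \eqref{eq:S}, we know of no proof other than that of
\cite{DF14a}.

\subsection{Results}
Let $K \subset \CC$ be imaginary quadratic. We write $\OO_K$,
$\Delta_K$, $h_K$ and $\omega_K$ for its ring of integers,
discriminant, class number and number of units. With $\abs{z} := |z|^2$
and the absolute norm $\N$, the height is
\begin{equation*}
  H(x_0 : \dots : x_4) :=
  \frac{\max_i \abs{x_i}}{\N(x_0\OO_K + \dots + x_4\OO_K)}.
\end{equation*}

\begin{theorem}\label{thm:main}
  For the surface \eqref{eq:S} over any imaginary quadratic field $K$
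  and for $B \ge 3$,
  \begin{equation*}
    N_{U,H}(B) = \frac{1}{4320}\cdot
    \frac{(2\pi)^6h_K^6}{\Delta_K^4\omega_K^6}\cdot
    \theta_0\,\omega_\infty\, B(\log B)^5 + O(B(\log B)^4),
  \end{equation*}
  where
  \begin{align*}
    \theta_0 &:= \prod_\p \left(1-\frac{1}{\N\p}\right)^6
    \left(1+\frac{6}{\N\p}+\frac{1}{\N\p^2}\right),\\
    \omega_\infty &:= \frac{12}{\pi}
    \int_{\max\{\abs{z_0z_2^2}, \abs{z_1z_2^2}, \abs{z_2^3},
      \abs{z_0z_1z_2}, \abs{z_0z_1(z_0+z_1)}\} \le 1}
    \dd z_0 \dd z_1 \dd z_2.
  \end{align*}
\end{theorem}

This contains \cite[Theorem~1.1]{DF14a}, which is the same formula with
the error term $O(B(\log B)^4\log\log B)$. Beyond calculus and the
basic ideal theory of $\OO_K$, we use only the bound
$O_\varepsilon(\N\aaa^\varepsilon)$ for the number of divisors of an
ideal $\aaa$. Our argument is adapted to \eqref{eq:S}, whereas much of
\cite{DF14a} applies to other surfaces as well.

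\subsection{Techniques and plan of the paper}
Section~\ref{sec:lattice} contains the lattice point estimate. The rest
of the proof rests on three observations.

First, $U(K)$ is just $(K^\times)^2$, and the finite part of the height
of $(x,y)$ is determined by six ideals that can be read off from the
valuations of $x$, $y$ and $x+y$ (Section~\ref{sec:passage}). We count
the pairs $(x,y)$ themselves and never choose generators for these
ideals. Thus we need no torsor, no sum over tuples of ideal classes and
no unit action.

Second, every complex line through the origin meets the archimedean
height region in a disc centered at the origin. Once the sum over $y$
has become an integral (Section~\ref{sec:first}), the substitution
$y = ux$ therefore turns the sum over $x$ into the circle problem
(Section~\ref{sec:second}). We need no information on how the volume of
a fiber varies with $x$. In \cite{DF14a}, such information is obtained
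from the o-minimality of parametric integrals, and the second summation
is done in two different ways according to the sizes of the variables.

Third, the circle problem lets us discard the main term at once when
the lattice containing $x$ is sparse. What remains is the sum of a
monomial over a region defined by monomial inequalities, and partial
summation evaluates it (Section~\ref{sec:further}). This region is
already the one that gives the factor $1/4320$
(Section~\ref{sec:alpha}), so the proof ends in
Section~\ref{sec:proof} without the successive comparisons of volumes
in \cite[Section~9.3]{DF14a}.

Several ingredients come from earlier work. Our six ideals are the
ideals $I_1, \dots, I_6$ of \cite[Section~9]{DF14a}, with the same
numbering. The use of the symmetry $x \leftrightarrow y$ and the order
of summation are also modeled on that paper, where $y$ and $x$
correspond to $\eta_8$ and $\eta_7$. Distinguishing cases by valuations
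is the usual way to compute $\p$-adic densities; see
\cite[Section~2]{BD24}, for example. Lemma~\ref{lem:lattice} is the
plane case of Davenport's principle \cite{Dav51}. M\"obius inversion in
several variables, as in Section~\ref{sec:further}, is familiar from
\cite{Pey95, Sal98}, and the Laplace transform in
Section~\ref{sec:alpha} from \cite{BT95}.

\subsection{Notation}
Implied constants may depend on $K$. Ideals and fractional ideals are
nonzero, $\I_K$ is the set of ideals of $\OO_K$, and $\p$ is a prime
ideal, with valuation $v_\p$ and $v_\p(0) = \infty$. On $\I_K$ we use
the M\"obius function $\mu$, the divisor function $\tau$ and
\begin{equation*}
  \sigma(\aaa) := \sum_{\ddd \mid \aaa} \N\ddd^{-3/4},
\end{equation*}
which satisfies $\sigma(\aaa\bbb) \le \sigma(\aaa)\sigma(\bbb)$. For
$\ua = (\aaa_1, \dots, \aaa_6) \in \I_K^6$ we write $a_j := \N\aaa_j$
and $v_\p(\ua) := (v_\p(\aaa_j))_j$, and likewise for $\ud$.

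We give $\CC = \RR^2$ the Lebesgue measure, so that
$\{\abs{z} \le t\}$ has volume $\pi t$. Put
\begin{equation*}
  \kappa := \frac{2}{\sqrt{|\Delta_K|}}, \qquad
  \rho := \frac{\pi\kappa h_K}{\omega_K}.
\end{equation*}
A fractional ideal $\ccc$ is a lattice in $\CC$ of covolume
$\N\ccc/\kappa$, and its nonzero elements $z$ satisfy
$\abs{z} \ge \N\ccc$. Finally, let
\begin{equation*}
  (n_1, \dots, n_6) := (2,3,2,1,2,1), \qquad
  L(e) := n_1e_1 + \dots + n_6e_6 \quad (e \in \RR^6).
\end{equation*}

\section{Lattice points and partial summation}\label{sec:lattice}

\begin{lemma}\label{lem:lattice}
  Let $\R \subset \{z \in \CC : \abs{z} \le t\}$ be a compact set that
  meets each real line in at most two intervals, possibly reduced to
  points. For every fractional ideal $\ccc$ and every $z_0 \in \CC$,
  \begin{equation*}
    |\R \cap (z_0 + \ccc)| = \frac{\kappa\vol\R}{\N\ccc}
    + O\left(1 + \sqrt{t/\N\ccc}\right).
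  \end{equation*}
\end{lemma}

\begin{proof}
  The claim is unchanged if we multiply $\R$, $z_0$, $\ccc$ by
  $\lambda \in K^\times$ and $t$ by $\abs{\lambda}$. So we may assume
  that $\ccc$ is one of $h_K$ fixed ideals. In affine coordinates in
  which $z_0 + \ccc = \ZZ^2$, the set $\R$ has area
  $\kappa\vol\R/\N\ccc$ and lies in a square of side $s \ll \sqrt{t}$.
  Write the number of lattice points as a double sum. Replacing the
  inner sum by an integral costs at most $2$ in each of at most $s+1$
  columns. Now move this integral outside and replace the other sum by
  an integral, which costs at most $2s$.
\end{proof}

In particular, for all $t > 0$,
\begin{equation}\label{eq:circle}
  |\{z \in \ccc : 0 < \abs{z} \le t\}| = \pi\kappa\frac{t}{\N\ccc}
  + O\left(\left(\frac{t}{\N\ccc}\right)^{3/4}\right).
\end{equation}
This follows from the lemma if $t \ge \N\ccc$, and otherwise the set is
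empty. For the same reason, the left-hand side is always
$\ll t/\N\ccc$. As $z$ runs through $\ccc \smallsetminus \{0\}$, the
ideal $z\ccc^{-1}$ runs $\omega_K$ times through the ideals in the
class of $\ccc^{-1}$. Summing over the classes gives
\begin{equation}\label{eq:ideals}
  |\{\aaa \in \I_K : \N\aaa \le t\}| = \rho t + O(t^{3/4})
\end{equation}
for all $t > 0$, and the left-hand side is $\ll t$. Hence, for $t > 0$
and $B \ge 3$,
\begin{equation}\label{eq:divisors}
  \sum_{\N\aaa \le t}\sigma(\aaa) \ll \sum_{\ddd}\frac{t}{\N\ddd^{7/4}}
  \ll t, \qquad
  \sum_{\N\aaa \le B}\frac{\tau(\aaa)}{\N\aaa}
  \le \Bigg(\sum_{\N\aaa \le B}\frac{1}{\N\aaa}\Bigg)^2 \ll (\log B)^2.
\end{equation}

We state partial summation for measures, to cover sums and integrals at
the same time.

\begin{lemma}\label{lem:partial}
  Let $\nu$ be a positive measure on $\RR_{>0}$.
  \begin{enumerate}
  \item Suppose that $\nu((0,t]) = ct + O(Et^{3/4})$ for all $t>0$.
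    Then, for $n \in \{1,2,3\}$ and every interval $I \subset (0,Z]$,
    \begin{equation*}
      \int_I t^{n-1}\dd\nu(t) = c\int_I t^{n-1}\dd t + O(EZ^{n-1/4}).
    \end{equation*}
  \item Suppose that $\nu((0,t]) \ll t$ for all $t>0$. Then, for
    $B \ge 1$ and $Z, \gamma > 0$,
    \begin{equation*}
      \int_{[1,B]}\frac{\dd\nu(t)}{t} \ll \log 2B, \qquad
      \int_{\RR_{>0}} \min\left\{\frac{t}{Z}, \frac{Z}{t}\right\}^\gamma
      \frac{\dd\nu(t)}{t} \ll_\gamma 1.
    \end{equation*}
  \end{enumerate}
\end{lemma}

\begin{proof}
  For (1), integrate by parts. For (2), note that $\dd\nu(t)/t$ gives
  bounded mass to each interval $(s,2s]$.
\end{proof}

\section{Passage to six ideals}\label{sec:passage}

The hyperplane $x_2 = 0$ cuts $S$ in three lines, on each of which two
of $x_0,x_1,x_3$ vanish. The rest of $S$ is the affine plane, embedded
by
\begin{equation}\label{eq:chart}
  (x,y) \mapsto (x : y : 1 : xy : -xy(x+y)).
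\end{equation}
Along a line in this chart, $x$, $y$, $xy$ and $xy(x+y)$ have degree at
most $1$ in a parameter. This forces $x$ or $y$ to be constant, and
then to be zero. So the other two lines are $x=0$ and $y=0$, and
\eqref{eq:chart} identifies $U(K)$ with $(K^\times)^2$. The archimedean
part of the height is
\begin{equation*}
  H_\infty(x,y) := \max\{1, \abs{x}, \abs{y}, \abs{xy}, \abs{xy(x+y)}\}.
\end{equation*}

We call $e \in \ZZ_{\ge 0}^6$ \emph{admissible} if its support
$\{j : e_j > 0\}$ occurs in Table~\ref{tab:types}. We say that
$(x,y)$ has \emph{type $e$ at $\p$} if it satisfies the conditions in
the corresponding row, with $v = v_\p$. The numbers $k(e)$ and $m(e)$
count the equalities among the conditions in the third and fourth
column, respectively.

\begin{table}[ht]
  \centering
  \begin{tabular}{r|l|l|l|c|c}
    row & support of $e$ & condition on $x$ & conditions on $y$
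    & $k(e)$ & $m(e)$\\
    \hline
    1 & $\emptyset$ & $v(x) \ge 0$ & $v(y) \ge 0$ & 0 & 0\\
    2 & $\{4\}$ & $v(x) \ge e_4$ & $v(y) = -e_4$ & 0 & 1\\
    3 & $\{1\}$, $\{1,4\}$ & $v(x) = e_4$ & $v(y) = -e_1-e_4$ & 1 & 1\\
    4 & $\{1,2\}$ & $v(x) = -e_2$ & $v(y) = -e_1-e_2$ & 1 & 1\\
    5 & $\{2\}$ & $v(x) = -e_2$ & $v(y) = v(x+y) = -e_2$ & 1 & 2\\
    6 & $\{2,5\}$ & $v(x) = -e_2-e_5$ & $v(x+y) = -e_2$ & 1 & 1\\
    7 & $\{5\}$ & $v(x) = -e_5$ & $v(x+y) \ge 0$ & 1 & 0\\
    8 & $\{2,3\}$ & $v(x) = -e_2-e_3$ & $v(y) = -e_2$ & 1 & 1\\
    9 & $\{3\}$, $\{3,6\}$ & $v(x) = -e_3-e_6$ & $v(y) = e_6$ & 1 & 1\\
    10 & $\{6\}$ & $v(x) = -e_6$ & $v(y) \ge e_6$ & 1 & 0
  \end{tabular}
  \medskip
  \caption{The types at a prime ideal.}
  \label{tab:types}
\end{table}

\begin{lemma}\label{lem:types}
  Every $(x,y) \in (K^\times)^2$ has exactly one type $e$ at $\p$, and
  the smallest valuation of a coordinate in \eqref{eq:chart} is
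  $-L(e)$. The type of $(y,x)$ is $(e_3,e_2,e_1,e_6,e_5,e_4)$.
\end{lemma}

\begin{proof}
  Row 1 is the case $v(x), v(y) \ge 0$. If $v(y) < \min\{0, v(x)\}$, we
  are in row 2, 3 or 4 according as
  \begin{equation*}
    v(x) \ge -v(y), \qquad 0 \le v(x) < -v(y) \qquad\text{or}\qquad
    v(x) < 0.
  \end{equation*}
  Exchanging $x$ and $y$ in these three cases gives rows 10, 9 and 8.
  If $v(x) = v(y) < 0$, we are in row 5, 6 or 7 according as
  \begin{equation*}
    v(x+y) = v(x), \qquad v(x) < v(x+y) < 0 \qquad\text{or}\qquad
    v(x+y) \ge 0.
  \end{equation*}
  In each row the conditions determine $e$. The smallest valuation is
  attained by $1$ in row 1, by $y$ in row 2, by $xy$ in row 7, by $x$
  in row 10 and by $xy(x+y)$ in all other rows. In each case it equals
  $-L(e)$.
\end{proof}

Call $\ua \in \I_K^6$ \emph{admissible} if $v_\p(\ua)$ is admissible
for all $\p$. In that case, let $M(\ua)$ be the set of all
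$(x,y) \in (K^\times)^2$ that have type $v_\p(\ua)$ at every $\p$. By
Lemma~\ref{lem:types}, these sets partition $U(K)$, and on $M(\ua)$ the
height is $a_1^{n_1}\cdots a_6^{n_6}H_\infty(x,y)$. With
\begin{equation*}
  T := \frac{B}{a_1^2a_2^3a_3^2a_4a_5^2a_6}, \qquad
  N(\ua;B) := |\{(x,y) \in M(\ua) : H_\infty(x,y) \le T\}|,
\end{equation*}
we therefore have
\begin{equation}\label{eq:partition}
  N_{U,H}(B) = \sum_{\substack{\ua \text{ admissible}\\ T \ge 1}} N(\ua;B).
\end{equation}

For admissible $\ua$, write $k_\p := k(v_\p(\ua))$ and
$m_\p := m(v_\p(\ua))$, and define
\begin{equation*}
  \theta' := \prod_\p\left(1-\frac{k_\p}{\N\p}\right), \qquad
  \theta'' := \prod_\p\left(1-\frac{m_\p}{\N\p}\right), \qquad
  \theta(\ua) := \theta'\theta''.
\end{equation*}
For all other $\ua$, put $\theta(\ua) := 0$. We describe $M(\ua)$ in
terms of the fractional ideals
\begin{equation*}
  \bbb := \aaa_4(\aaa_2\aaa_3\aaa_5\aaa_6)^{-1}, \qquad
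  \ccc := \aaa_6(\aaa_1\aaa_2\aaa_4)^{-1},
\end{equation*}
whose norms satisfy
\begin{equation}\label{eq:norms}
  \frac{1}{\N\bbb\,\N\ccc} = a_1a_2^2a_3a_5, \qquad
  \frac{T}{\N\bbb\,\N\ccc} = \frac{B}{a_1\cdots a_6}.
\end{equation}

\begin{lemma}\label{lem:fibers}
  Let $\ua$ be admissible, and let
  \begin{equation*}
    X := \{x \in \bbb \smallsetminus \{0\} :
    x \notin \p\bbb \text{ for all $\p$ with } k_\p = 1\}.
  \end{equation*}
  Then $M(\ua) = \{(x,y) : x \in X,\ y \in Y_x \smallsetminus \{0\}\}$,
  where $Y_x$ is obtained from a coset of $\ccc$ by deleting, for each
  $\p$, exactly $m_\p$ of the cosets of $\p\ccc$ contained in it.
\end{lemma}

\begin{proof}
  In every row of the table, the right-hand side is $v_\p(\bbb)$ in the
  third column and $v_\p(\ccc)$ in the fourth. So the third column says
  that $x \in X$. For such $x$, the fourth column implies
  \begin{equation}\label{eq:coset}
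    v_\p(x+y) \ge v_\p(\ccc) \text{ for } \p \mid \aaa_5, \qquad
    v_\p(y) \ge v_\p(\ccc) \text{ for } \p \nmid \aaa_5.
  \end{equation}
  Choose $\lambda \in \OO_K$ congruent to $1$ modulo a high power of
  $\aaa_5$, and to $0$ modulo a high power of each of the finitely many
  $\p \nmid \aaa_5$ with $v_\p(x) < v_\p(\ccc)$. Then $y = -\lambda x$
  solves \eqref{eq:coset}, so the solutions form a coset of $\ccc$.

  The group $\ccc/\p\ccc$ maps isomorphically onto
  $\{v_\p \ge v_\p(\ccc)\}/\{v_\p > v_\p(\ccc)\}$. Hence each equality
  $v_\p(y) = v_\p(\ccc)$ or $v_\p(x+y) = v_\p(\ccc)$ in the table
  removes exactly one coset of $\p\ccc$. In row 5 the two cosets are
  distinct, because $v_\p(x) = v_\p(\ccc)$.
\end{proof}

\section{The first summation}\label{sec:first}

Put
\begin{equation*}
  \delta := \N\bbb = \frac{a_4}{a_2a_3a_5a_6}, \qquad
  \delta^* := \frac{a_6}{a_1a_2a_4a_5}.
\end{equation*}
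Exchanging $(\aaa_1,\aaa_4)$ with $(\aaa_3,\aaa_6)$ exchanges $\delta$
and $\delta^*$. By Lemma~\ref{lem:types} and the table, it preserves
$T$, $N(\ua;B)$ and $\theta(\ua)$. It is therefore enough to treat
admissible $\ua$ with
\begin{equation}\label{eq:assumption}
  T \ge 1, \qquad \delta \ge \delta^*.
\end{equation}
The second condition makes the lattice $\ccc$ dense:
\begin{equation}\label{eq:dense}
  \N\ccc = a_5\delta^* \le a_5\sqrt{\delta\delta^*}
  = (a_1a_2^2a_3)^{-1/2} \le 1.
\end{equation}
Let $\R_x := \{y \in \CC : H_\infty(x,y) \le T\}$.

\begin{lemma}\label{lem:first}
  For admissible $\ua$ with \eqref{eq:assumption},
  \begin{equation*}
    N(\ua;B) = \frac{\kappa\theta''}{\N\ccc}\sum_{x \in X}\vol\R_x
    + O\left(\frac{B}{a_1\cdots a_6}\cdot
      \frac{\tau(\aaa_4)}{(a_1a_2a_3)^{1/8}}\right).
  \end{equation*}
\end{lemma}

\begin{proof}
  Let $x \in X$. If $\abs{x} > T$, then $\R_x$ is empty. Otherwise it is
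  the intersection of the disc $\abs{y} \le \min\{T, T/\abs{x}\}$ with
  the set $\abs{y(x+y)} \le T/\abs{x}$. On a real line,
  $\abs{y(x+y)}$ is a quartic polynomial with positive leading
  coefficient, so it has at most two local minima. Hence
  Lemma~\ref{lem:lattice} applies to $\R_x$ with $t = T/\abs{x} \ge 1$.

  By Lemma~\ref{lem:fibers}, inclusion--exclusion and the Chinese
  remainder theorem, the indicator function of $Y_x$ is a signed sum of
  indicator functions of cosets. For each squarefree $\ddd$, there are
  $\prod_{\p \mid \ddd}m_\p$ cosets of $\ddd\ccc$, each with sign
  $\mu(\ddd)$. The total number of cosets is
  \begin{equation*}
    W := \prod_\p(1+m_\p) \le \tau(\aaa_1\aaa_2\aaa_3)^2\tau(\aaa_4)
    \ll (a_1a_2a_3)^{1/8}\tau(\aaa_4).
  \end{equation*}
  We apply Lemma~\ref{lem:lattice} to each of them. Since
  $t/\N\ccc \ge 1$ by \eqref{eq:dense}, the errors $O(1)$ and the
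  removal of $y=0$ are absorbed in
  \begin{equation*}
    |\R_x \cap Y_x \smallsetminus \{0\}|
    = \frac{\kappa\theta''}{\N\ccc}\vol\R_x
    + O\left(W\sqrt{\frac{T}{\abs{x}\,\N\ccc}}\right).
  \end{equation*}
  By the bound following \eqref{eq:circle} and a dyadic decomposition,
  the sum of $\abs{x}^{-1/2}$ over $x \in \bbb$ with
  $0 < \abs{x} \le T$ is $\ll \sqrt{T}/\N\bbb$. So the total error is
  $\ll W\sqrt{\N\ccc}\cdot T/(\N\bbb\,\N\ccc)$, and we conclude with
  \eqref{eq:norms} and \eqref{eq:dense}.
\end{proof}

\section{The second summation}\label{sec:second}

Let $T \ge 1$ and $u \in \CC \smallsetminus \{0,-1\}$. The condition
$H_\infty(x,ux) \le T$ is equivalent to
\begin{equation*}
  \abs{x} \le R(u) := \min\left\{T,\ \frac{T}{\abs{u}},\
    \left(\frac{T}{\abs{u}}\right)^{1/2},\
    \left(\frac{T}{\abs{u(1+u)}}\right)^{1/3}\right\}.
\end{equation*}
For $3/2 < s < 3$, the function $\abs{u(1+u)}^{-s/3}$ is integrable
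near $0$, $-1$ and $\infty$, so
\begin{equation}\label{eq:moments}
  \int_\CC R(u)^s \dd u \ll_s T^{s/3} \qquad (3/2 < s < 3).
\end{equation}
The substitution $y = ux$, with $\dd y = \abs{x}\dd u$, gives
\begin{equation}\label{eq:volume}
  V(T) := \vol\{(x,y) \in \CC^2 : H_\infty(x,y) \le T\}
  = \frac{\pi}{2}\int_\CC R(u)^2\dd u \ll T^{2/3}.
\end{equation}

\begin{lemma}\label{lem:second}
  For admissible $\ua$ with $T \ge 1$,
  \begin{equation*}
    \delta\sum_{x \in X}\vol\R_x
    = \kappa\theta'V(T)\mathbf{1}_{\delta \le 1}
    + O\left(\sigma(\aaa_1\cdots\aaa_6)\,T^{3/4}
      \min\{\delta,\delta^{-1}\}^{1/4}\right).
  \end{equation*}
\end{lemma}

\begin{proof}
  The same substitution shows that
  \begin{equation*}
    \sum_{x \in X}\vol\R_x = \int_\CC G(R(u))\dd u,
    \qquad\text{where}\quad
    G(R) := \sum_{x \in X,\ \abs{x} \le R}\abs{x}.
  \end{equation*}

  Suppose that $\delta \le 1$. M\"obius inversion and
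  \eqref{eq:circle}, applied to the ideals $\ddd\bbb$ with $\ddd$
  dividing $\prod_\p\p^{k_\p}$, give
  \begin{equation*}
    |\{x \in X : \abs{x} \le t\}| = \pi\kappa\theta' t/\delta
    + O\left(\sigma(\aaa_1\cdots\aaa_6)(t/\delta)^{3/4}\right)
  \end{equation*}
  for all $t > 0$. By Lemma~\ref{lem:partial}(1),
  \begin{equation*}
    \delta G(R) = \kappa\theta'\cdot\frac{\pi}{2}R^2
    + O\left(\sigma(\aaa_1\cdots\aaa_6)\delta^{1/4}R^{7/4}\right).
  \end{equation*}
  Now integrate over $u$, using \eqref{eq:volume} and
  \eqref{eq:moments} with $s = 7/4$, and note that
  $T^{7/12} \le T^{3/4}$.

  Suppose that $\delta > 1$. We have $\delta G(R) \ll R^2$, and
  $G(R) = 0$ unless $R \ge \delta$. Hence
  $\delta G(R) \ll \delta^{-1/4}R^{9/4}$, and we use \eqref{eq:moments}
  with $s = 9/4$.
\end{proof}

For $B > 0$, define $f_B : \RR_{>0}^6 \to \RR$ by
$f_B(t) := t_1t_2^2t_3t_5 = \prod_j t_j^{n_j-1}$ if
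\begin{equation}\label{eq:region}
  t_1, \dots, t_6 \ge 1, \qquad t_4 \le t_2t_3t_5t_6, \qquad
  t_6 \le t_1t_2t_4t_5, \qquad t_1^{n_1}\cdots t_6^{n_6} \le B,
\end{equation}
and by $f_B(t) := 0$ otherwise. Let
\begin{equation*}
  \Sigma(B) := \sum_{\ua \in \I_K^6}\theta(\ua)f_B(a_1, \dots, a_6).
\end{equation*}

\begin{prop}\label{prop:reduction}
  For $B \ge 3$,
  \begin{equation*}
    N_{U,H}(B) = \kappa^2\int_{\CC^2}
    \Sigma\left(\frac{B}{H_\infty(x,y)}\right)\dd x\dd y
    + O(B(\log B)^4).
  \end{equation*}
\end{prop}

\begin{proof}
  For admissible $\ua$ with \eqref{eq:assumption},
  Lemmas~\ref{lem:first} and~\ref{lem:second} and \eqref{eq:norms} give
  \begin{multline*}
    N(\ua;B) = \kappa^2\theta(\ua)\,a_1a_2^2a_3a_5\,V(T)\,
    \mathbf{1}_{\max\{\delta,\delta^*\} \le 1}\\
    + O\left(\frac{B}{a_1\cdots a_6}\left(
        \frac{\tau(\aaa_4)}{(a_1a_2a_3)^{1/8}}
        + \sigma(\aaa_1)\cdots\sigma(\aaa_6)
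        \frac{\min\{\delta,\delta^{-1}\}^{1/4}}{T^{1/4}}\right)\right).
  \end{multline*}
  The main term is invariant under the exchange of $(\aaa_1,\aaa_4)$
  and $(\aaa_3,\aaa_6)$. So the formula also holds for
  $\delta < \delta^*$, with this exchange made in the error term. We
  insert it in \eqref{eq:partition}. Writing $V(T)$ as the integral of
  the indicator function of $H_\infty \le T$, we see that the main
  terms add up to the claimed integral.

  By symmetry, it remains to sum the displayed error term over all
  $\ua$ with $T \ge 1$. All $a_j$ are then at most $B$. In the first
  part, the sums over $\aaa_1,\aaa_2,\aaa_3$ converge, and those over
  $\aaa_4,\aaa_5,\aaa_6$ contribute $O((\log B)^4)$ by
  \eqref{eq:divisors}.

  For the second part we use Lemma~\ref{lem:partial}(2), which applies
  to sums weighted by $\sigma$ because of \eqref{eq:divisors}. The
  number $\delta$ does not involve $a_1$, while
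  $T^{-1/4} = (a_1/Z)^{1/2} \le 1$ with $Z$ independent of $a_1$. So the
  sum over $\aaa_1$ is $O(1)$. Next, $\delta = a_4/Z'$ with $Z'$
  independent of $a_4$, so the sum over $\aaa_4$ is $O(1)$ as well. Each
  of the four remaining sums is $O(\log B)$.
\end{proof}

\section{Further summations}\label{sec:further}

We first remove the weight $\theta$.

\begin{lemma}\label{lem:convolution}
  There is a function $g : \I_K^6 \to \RR$ with
  $\theta(\ua) = \sum_{\ddd_1 \mid \aaa_1, \dots, \ddd_6 \mid \aaa_6}
  g(\ud)$ and
  \begin{equation*}
    \sum_{\ud}\frac{|g(\ud)|}{(d_1\cdots d_6)^{3/4}} < \infty, \qquad
    \sum_{\ud}\frac{g(\ud)}{d_1\cdots d_6} = \theta_0.
  \end{equation*}
\end{lemma}

\begin{proof}
  Write $q := \N\p$ and $|e| := e_1 + \dots + e_6$. We have
  $\theta(\ua) = \prod_\p\theta_\p(v_\p(\ua))$, where
  $\theta_\p(e) := (1-k(e)/q)(1-m(e)/q)$ for admissible $e$ and
  $\theta_\p(e) := 0$ otherwise. The first identity therefore holds for
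  $g(\ud) := \prod_\p g_\p(v_\p(\ud))$, where
  \begin{equation*}
    \sum_e g_\p(e)w_1^{e_1}\cdots w_6^{e_6}
    := (1-w_1)\cdots(1-w_6)\sum_e\theta_\p(e)w_1^{e_1}\cdots w_6^{e_6}.
  \end{equation*}
  Clearly $g_\p(0) = 1$ and $|g_\p(e)| \le 2^6$. If $|e| = 1$, then $e$
  is admissible and $g_\p(e) = \theta_\p(e) - 1 \ll 1/q$. Thus
  $\sum_e|g_\p(e)|q^{-3|e|/4} = 1 + O(q^{-3/2})$, which proves the
  convergence.

  The sum of $q^{-|e|}$ over all $e$ with support $J$ is
  $(q-1)^{-|J|}$. Taking in turn the empty support, the supports
  $\{4\},\{5\},\{6\}$, the supports $\{1\},\{3\}$, the support $\{2\}$
  and the five supports with two elements, we obtain
  \begin{equation*}
    \sum_e\frac{\theta_\p(e)}{q^{|e|}}
    = 1 + \frac{3}{q} + \frac{2(q-1)}{q^2} + \frac{q-2}{q^2}
    + \frac{5}{q^2} = 1 + \frac{6}{q} + \frac{1}{q^2}.
  \end{equation*}
  Hence $\sum_e g_\p(e)q^{-|e|}$ is the factor of $\theta_0$ at $\p$.
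\end{proof}

\begin{prop}\label{prop:further}
  For $B \ge 1$,
  \begin{equation*}
    \Sigma(B) = \rho^6\theta_0\int f_B(t)\dd t + O(B(\log 2B)^4).
  \end{equation*}
\end{prop}

\begin{proof}
  Given $\ud$, let $\nu_j$ be the measure that places the mass $d_j$ at
  $\N\aaa$ for every ideal $\aaa$ divisible by $\ddd_j$. Then
  \begin{equation*}
    \Sigma(B) = \sum_{\ud}\frac{g(\ud)}{d_1\cdots d_6}
    \int f_B\dd\nu_1\cdots\dd\nu_6.
  \end{equation*}
  By Lemma~\ref{lem:convolution}, it suffices to prove that, uniformly
  in $\ud$,
  \begin{equation}\label{eq:replace}
    \int f_B\dd\nu_1\cdots\dd\nu_6 = \rho^6\int f_B(t)\dd t
    + O\left((d_1\cdots d_6)^{1/4}B(\log 2B)^4\right).
  \end{equation}

  From \eqref{eq:ideals} we know that
  $\nu_j((0,t]) = \rho t + O(d_j^{1/4}t^{3/4})$ and
  $\nu_j((0,t]) \ll t$. We replace $\dd\nu_j$ by $\rho\dd t_j$ for
  $j = 1, \dots, 6$ in turn. When the other variables are fixed,
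  \eqref{eq:region} confines $t_j$ to a subinterval of $[1,Z]$, where
  \begin{equation*}
    Z^{n_j} = B\prod_{i \ne j}t_i^{-n_i}.
  \end{equation*}
  This interval is empty unless $Z \ge 1$ and $t_i \in [1,B]$ for all
  $i \ne j$. In that case, by Lemma~\ref{lem:partial}(1), the
  replacement changes the integral over $t_j$ by
  \begin{equation*}
    \ll d_j^{1/4}Z^{n_j-1/4}\prod_{i \ne j}t_i^{n_i-1}
    = d_j^{1/4}B\,Z^{-1/4}\prod_{i \ne j}t_i^{-1}.
  \end{equation*}
  We integrate this over the other five variables, each of which carries
  one of the measures $\dd\nu_i$ and $\rho\dd t_i$. Pick any
  $i \ne j$. Then $Z^{-1/4} = (t_i/Z')^{n_i/(4n_j)} \le 1$ with $Z'$
  independent of $t_i$. By Lemma~\ref{lem:partial}(2), the integral over
  $t_i$ contributes $O(1)$, and each of the other four contributes
  $O(\log 2B)$. This proves \eqref{eq:replace}.
\end{proof}

\section{The factor $\alpha$}\label{sec:alpha}

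\begin{lemma}\label{lem:alpha}
  With $\alpha = 1/4320$, we have, for $B \ge 1$,
  \begin{equation*}
    \int f_B(t)\dd t = \alpha B(\log B)^5 + O(B(\log B)^4).
  \end{equation*}
\end{lemma}

\begin{proof}
  Consider the cone
  \begin{equation*}
    C := \{u \in \RR_{\ge 0}^6 : u_4 \le u_2+u_3+u_5+u_6,\
    u_6 \le u_1+u_2+u_4+u_5\}.
  \end{equation*}
  By homogeneity, there is a constant $\alpha$ such that
  $\{u \in C : L(u) \le s\}$ has volume $\alpha s^6/6$ for all
  $s \ge 0$. The substitution $t_j = \exp(u_j)$ and one integration by
  parts give
  \begin{equation*}
    \int f_B(t)\dd t = \alpha\int_0^{\log B}s^5\exp(s)\dd s
    = \alpha B(\log B)^5 + O(B(\log B)^4).
  \end{equation*}
  In the same way, $\int_C\exp(-L(u))\dd u = 5!\,\alpha$.

  The integral of $\exp(-L(u))$ over all of $\RR_{\ge 0}^6$ is
  $1/(n_1\cdots n_6) = 1/24$. The two inequalities defining $C$ cannot
  both fail, since that would give $u_4 > u_6 > u_4$. Integrating first
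  over $u_4$, we see that the set where the first one fails contributes
  \begin{equation*}
    \int_{\RR_{\ge 0}^5}\exp(-2u_1-4u_2-3u_3-3u_5-2u_6)
    \dd u_1\dd u_2\dd u_3\dd u_5\dd u_6 = \frac{1}{144}.
  \end{equation*}
  By symmetry, so does the set where the second one fails. Hence
  $120\,\alpha = 1/24 - 2/144 = 1/36$.
\end{proof}

\section{Completion of the proof}\label{sec:proof}

\subsection{Proof of Theorem~\ref{thm:main}}
For $B \ge 3$ and $h \ge 1$, we have
\begin{equation*}
  \Sigma(B/h) = \alpha\rho^6\theta_0\frac{B(\log B)^5}{h}
  + O\left(\frac{\log 2h}{h}B(\log B)^4\right).
\end{equation*}
For $h \le B$, this follows from Proposition~\ref{prop:further} and
Lemma~\ref{lem:alpha}. For $h > B$, the left-hand side vanishes and the
error term dominates the main term. By \eqref{eq:volume} and a dyadic
decomposition, $\log(2H_\infty)/H_\infty$ is integrable over $\CC^2$.
So Proposition~\ref{prop:reduction} yields
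\begin{equation}\label{eq:final}
  N_{U,H}(B) = \alpha\kappa^2\rho^6\theta_0
  \left(\int_{\CC^2}\frac{\dd x\dd y}{H_\infty(x,y)}\right)B(\log B)^5
  + O(B(\log B)^4).
\end{equation}
To identify the constant, we make the standard substitution
$(z_0,z_1,z_2) = (xz,yz,z)$ (compare \cite[Lemma~2.1]{BD24}):
\begin{equation*}
  \omega_\infty = \frac{12}{\pi}\int_{\CC^2}
  \int_{\abs{z}^3H_\infty(x,y) \le 1}\abs{z}^2\dd z\dd x\dd y
  = 4\int_{\CC^2}\frac{\dd x\dd y}{H_\infty(x,y)}.
\end{equation*}
Since $\kappa^2\rho^6/4 = (2\pi)^6h_K^6/(\Delta_K^4\omega_K^6)$, the
theorem follows. \qed

\subsection{Over $\QQ$}
The same proof applies to $K = \QQ$. One replaces $\CC$ by $\RR$,
$\abs{\cdot}$ by the ordinary absolute value and $\pi$ by $2$, and puts
$\kappa = \rho = 1$. Lemma~\ref{lem:lattice} is then trivial, with
error $O(1)$, and the remaining steps up to \eqref{eq:final} are
unchanged. Thus
\begin{equation*}
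  N_{U,H}(B) = \frac{\theta_0}{4320}
  \left(\int_{\RR^2}\frac{\dd x\dd y}{H_\infty(x,y)}\right)B(\log B)^5
  + O(B(\log B)^4).
\end{equation*}
By the substitution above, the integral is $3/2$ times the volume of
the real analog of the region defining $\omega_\infty$. This recovers
the result of \cite[Section~9.4]{DF14a}, again without the factor
$\log\log B$.

\end{document}
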